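# Leptoquark induced $h\to\tau^\mp\mu^\pm$ with $\tau\to\mu\gamma$ suppressed by gauge invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observable rate of $h\to\tau^\mp\mu^\pm$ from leptoquark loops has required a cancellation of about one part in $10^3$ in the $\tau\to\mu\gamma$ amplitude. We give a model with two scalar leptoquarks and two vectorlike quarks in which gauge invariance forbids the chirally enhanced dipole at one loop and dimension six, but allows the Higgs decay at that order. We calculate the leading surviving dipole, including its two-loop part, in closed form. The ratio of the two branching fractions depends only on masses. A common mass of 2 TeV allows Br$(h\to\tau^\mp\mu^\pm)=1.8\times10^{-4}$. The LHC limit of 0.15% is reached for quark-to-leptoquark mass ratios from 1.25 to 1.55, with couplings near 2.

## I. Introduction

The Higgs boson $h$ is narrow enough that a loop of new particles can give it a visible lepton flavor violating decay. The 2015 excess in $h\to\tau\mu$ has gone, and the limits are now

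$$\mathrm{Br}(h\to\tau^\mp\mu^\pm)<0.15\%\ \ \text{at 95\% C.L. [1]},\qquad \mathrm{Br}(\tau\to\mu\gamma)<4.2\times10^{-8}\ \ \text{at 90\% C.L. [2]}. \tag{1}$$

A loop that produces the first decay normally produces far too much of the second. Cheung, Keung and Tseng [3] overcame this by tuning the amplitudes of two leptoquarks (LQs) against each other to about one part in $10^3$. Other tuned LQ models appear in Refs. [4,5]. Reference [4] argued heuristically that any loop-induced model must generate the dipole at the same loop order, and so must be tuned to this degree. Reference [6] stressed that a viable model should postpone the dipole to a higher loop order. Baek and Kang [7] reduced the tuning with colorless fields and a trilinear coupling of several TeV, while keeping a one-loop dipole.

The closest earlier work uses LQ mixing through the Higgs field, which Ref. [8] applied to the muon $g-2$. Crivellin, Müller and Saturnino [9] observed that $S_1$–$S_3$ mixing suppresses the one-loop dipole by $v^2/M^2$ relative to the Higgs coupling. We build on that observation. Their scenario must omit a gauge invariant coupling of $S_1$. Applied to $h\to\tau\mu$, it reaches about $10^{-4}$ for couplings of the size used here (Sec. V).

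We choose the representations so that no coupling can restore the chirally enhanced one-loop dipole of dimension six. The leading dipole then includes a two-loop term, which decides how large the Higgs rate can be.

Section II defines the model and proves the selection rule. Sections III and IV give the amplitudes for $\tau\to\mu\gamma$ and $h\to\tau^\mp\mu^\pm$. Numbers and constraints follow in Sec. V, and Sec. VI concludes.

## II. Leptoquark interactions associated with vectorlike quarks

We add two scalar LQs, usually called $S_3$ and $\tilde S_1$, and two vectorlike quarks. Under $SU(3)\times SU(2)\times U(1)_Y$,

$$\Sigma\sim(\bar{\mathbf 3},\mathbf 3,\tfrac13),\quad \phi\sim(\bar{\mathbf 3},\mathbf 1,\tfrac43),\quad \Psi\sim(\mathbf 3,\mathbf 2,\tfrac16),\quad B\sim(\mathbf 3,\mathbf 1,-\tfrac13).$$

Baryon and lepton numbers are conserved. We write the triplet as a symmetric tensor with kinetic term $\sum_{ij}|D\Sigma_{ij}|^2$. With Weyl and color contractions understood,

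$$\mathcal L\supset g_L\,\Sigma_{ij}\Psi_L^iL_\mu^j+g_R\,\phi\,B_R\tau_R-y\,\overline{\Psi}_{Li}H^iB_R-\lambda\,\phi^\dagger\Sigma_{ij}H^iH^j+\text{h.c.} \tag{2}$$

Here $\langle H\rangle=(0,v/\sqrt2)^T$ and $v=246$ GeV. We define

$$\mathcal L_{\rm eff}\supset -Y\,h\,\bar\mu_L\tau_R+c\,\bar\mu_L\sigma^{\alpha\beta}\tau_R F_{\alpha\beta}+\text{h.c.} \tag{3}$$

**Selection rule.** *Allow all renormalizable couplings of these fields to each other and to the standard model (SM), and neglect the small lepton Yukawa couplings. In the unbroken theory, an $\ell$-loop diagram for the dipole with $n_H$ external Higgs legs satisfies*

$$n_H+2\ell\ge5. \tag{4}$$

*Proof.* The quantum numbers let $\Sigma$ couple to fermions only through a lepton doublet and a quark doublet. They let $\phi$ couple only through a lepton singlet and a down-type quark singlet. The only scalar term that converts $\Sigma$ into $\phi$ is the $\lambda$ term.

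A transition between a lepton doublet and a lepton singlet must then contain four vertices, because removing any one type restores a symmetry that forbids it:

- Without couplings of type $g_L$, the lepton doublets can be rephased.
- Without couplings of type $g_R$, the lepton singlets can be rephased.
- Without $\lambda$, the lepton singlets and $\phi$ can be rephased oppositely.
- Without down-type Higgs Yukawa couplings, the lepton singlets and all down-type quark singlets can be rephased oppositely.

The photon needs one more vertex. The numbers of cubic and quartic vertices therefore obey $V_3+2V_4\ge6$. A connected graph with $n$ external legs has $V_3+2V_4=n-2+2\ell$, and here $n=n_H+3$. This gives Eq. (4). ∎

The colored lines must close, so $\ell\ge1$. The dipole starts at $(\ell,n_H)=(1,3)$, which is dimension eight, and at $(2,1)$, which is dimension six. Both saturate Eq. (4), so they contain only the vertices just listed. The operator $\bar L_\mu H\tau_R\,H^\dagger H$, which gives $Y$, arises at one loop and dimension six.

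The selection rule needs no assumption about the sizes of the new couplings. For the explicit calculation we keep only Eq. (2). Each omitted Yukawa coupling is protected by a symmetry:

- A parity under which the four new multiplets are odd removes their couplings to SM quarks. Small mass mixings break it softly and let the new particles decay.
- A $U(1)$ under which $L_\mu,\tau_R,\Sigma^\dagger,\phi^\dagger$ have equal charge selects the lepton flavors. Only the lepton Yukawa couplings break it.
- The sign flip of $\Psi_R$, broken only by masses, removes $\bar y\,\overline{\Psi}_RHB_L$. We quantify the effect of $\bar y$ in Sec. V.

## III. $\tau\to\mu\gamma$ amplitudes induced by leptoquarks

### A. Reduction of the diagrams

The incoming $\tau(p)$ turns into $B^c(k)$ and $\phi^\dagger(p-k)$, which we label side 1. The outgoing $\mu(p')$ is formed from $\Psi^c(l)$ and $\Sigma^\dagger(p'-l)$, labeled side 2. The $y$ vertex joins the two quarks and the $\lambda$ vertex joins the two scalars.

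One Higgs leg of the $\lambda$ vertex is set to $v/\sqrt2$. Its other Higgs leg and that of the $y$ vertex are either both set to $v/\sqrt2$, or joined by a propagator. These are the two cases allowed by Eq. (4). Closing two Higgs legs in this way is a general source of dipoles [10].

We use Euclidean momenta, with $\{\gamma_\alpha,\gamma_\beta\}=2\delta_{\alpha\beta}$, $u=k^2$ and $w=l^2$. For quark masses $m_i$ and scalar masses $M_i$, let

$$E_1=\frac1{u+m_1^2},\quad D_1=\frac1{u+M_1^2},\quad E_2=\frac1{w+m_2^2},\quad D_2=\frac1{w+M_2^2}.$$

Both cases are covered by the bracket

$$\langle X\rangle_r=16\pi^2\!\int\!\frac{d^4k}{(2\pi)^4}\frac{d^4l}{(2\pi)^4}\,W_r\,E_1D_1E_2D_2\,X,\qquad W_0=(2\pi)^4\delta^4(k-l),\quad W_1=\frac{16\pi^2}{(k-l)^2}. \tag{5}$$

The one-loop bracket $\langle\ \rangle_0$ carries a factor $v^2/2$. The two-loop bracket $\langle\ \rangle_1$ carries $1/16\pi^2$ and an isospin weight. The chiralities in Eq. (2) select the numerator $\not l\not k$. Up to a sign common to $c$ and $Y$, the remaining factor is $\mathcal N v/\sqrt2$, where

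$$\mathcal N=\frac{3}{16\pi^2}\,g_L^*g_R\,y^*\lambda .$$

Gauge invariance makes the on-shell amplitude a pure dipole. By the Gordon identity, the coefficient of $2p\cdot\epsilon$ equals $2c$. Terms proportional to $\not\epsilon$, including emission from the external leptons, can be dropped [11]. We put $q=p'-p$ and $q\cdot\epsilon=0$, and expand to first order in $p,p'$. Every diagram and subdiagram with the photon attached is convergent, so loop momenta can be shifted.

Let $a_i$ be the charge of the fermion on side $i$. The scalars then have charges $-1-a_i$, and the Higgs line has charge $a_1-a_2$. If $A_f$ is the amplitude with the photon on line $f$ at unit charge, the sum of the five diagrams is

$$-(A_\phi+A_\Sigma)+a_1(A_B+A_H-A_\phi)+a_2(A_\Psi-A_H-A_\Sigma). \tag{6}$$

**The scalar lines.** Use $D(k-p)=D\,(1+2k\cdot p\,D)$. The part of $A_\phi$ linear in the external momenta is

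$$\Big\langle \not l\not k\,D_1\big[\,2p\cdot\epsilon-4(k\cdot\epsilon)\,k\cdot(p+p')\,D_1-4(k\cdot\epsilon)(l\cdot p')\,D_2\big]\Big\rangle .$$

In the first two terms the $l$ integral gives $\not l\not k\to k\cdot l$. Together they become $2p\cdot\epsilon\,(k\cdot l)\,M_1^2D_1^2$.

For the third term, averaging over common rotations of $k$ and $l$ gives

$$(k\cdot\epsilon)(l\cdot p')\not l\not k\ \to\ \frac{(k\cdot l)^2}{4}\,p'\!\cdot\epsilon+\frac{uw-(k\cdot l)^2}{24}\,[\not p',\not\epsilon]\ \to\ p\cdot\epsilon\,\frac{4(k\cdot l)^2-uw}{12}.$$

The last step uses the Dirac equation. Adding the mirror diagram, we have $A_\phi+A_\Sigma=2p\cdot\epsilon\,\langle X_S\rangle$, with

$$X_S=(k\cdot l)\,(M_1^2D_1^2+M_2^2D_2^2)-\tfrac13\big[4(k\cdot l)^2-uw\big]D_1D_2 . \tag{7}$$

**The closed triangles.** Write $S=\not kE_1$ and $\partial=\partial/\partial k$. To first order in $q$, a photon insertion on any line equals $-\epsilon\cdot\partial$ of its propagator, evaluated at the mean momentum along that line. On the quark line there is also a spin term $\frac12E_1^2\{\not q\not\epsilon,\not k\}$.

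The $k$-dependent factors of $A_B+A_H-A_\phi$ therefore sum to

$$-\epsilon\cdot\partial\,(SD_1W)+\tfrac12D_1\big(q\cdot\partial S\ \epsilon\cdot\partial W-\epsilon\cdot\partial S\ q\cdot\partial W\big)+\tfrac12WE_1^2D_1\{\not q\not\epsilon,\not k\}.$$

The first term integrates to zero. Integration by parts turns the second into $\frac12WE_1D_1^2[\not q\not\epsilon,\not k]$. Multiplying by $\not l$ from the left and averaging gives

$$\not l\{\not q\not\epsilon,\not k\}\to(k\cdot l)\not q\not\epsilon,\qquad \not l\,[\not q\not\epsilon,\not k]\to-(k\cdot l)\not q\not\epsilon .$$

Between the spinors, $\not q\not\epsilon\to-2p\cdot\epsilon$. Thus the triangle on side $i$ gives $2p\cdot\epsilon\,\langle X_i\rangle$, with

$$X_i=\tfrac12(k\cdot l)(D_i-E_i). \tag{8}$$

**Isospin weights.** At one loop, $a_1=a_2=\frac13$. At two loops we contract $H_i^\dagger$ with $H^iH^2$. The neutral line ($i=2$) has weight 2 and $a_2=\frac13$. The charged line ($i=1$) has weight 1 and $a_2=-\frac23$. The total weight is 3, and the weighted sum of $a_2$ vanishes. Hence

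$$c=\frac{e\,\mathcal N v}{2\sqrt2}\left[\frac{v^2}{2}\,I+\frac{3}{16\pi^2}\,K\right],\qquad I=\big\langle-X_S+\tfrac13X_1+\tfrac13X_2\big\rangle_0,\qquad K=\big\langle-X_S+\tfrac13X_1\big\rangle_1 . \tag{9}$$

### B. The two-loop integrals

Let $u_<=\min(u,w)$ and $u_>=\max(u,w)$. The Chebyshev expansion of $1/(k-l)^2$ gives the angular averages

$$\frac{k\cdot l}{(k-l)^2}\to\frac{u_<}{2u_>},\qquad \frac{4(k\cdot l)^2-uw}{(k-l)^2}\to\frac{u_<^2}{u_>}.$$

The radial measure is $uw\,du\,dw$. We write $u_<^n=n\int_0^{u_<}s^{n-1}ds$ and define $T_i^{ab}(s)=\int_s^\infty E_i^aD_i^b\,du$. For arbitrary masses,

$$K_S\equiv\langle X_S\rangle_1=\int_0^\infty\!ds\,\Big[s\big(M_1^2T_1^{13}T_2^{11}+M_2^2T_1^{11}T_2^{13}\big)-s^2T_1^{12}T_2^{12}\Big], \tag{10}$$

$$K_1\equiv\langle X_1\rangle_1=\tfrac12\int_0^\infty\!ds\,s\,\big(T_1^{12}-T_1^{21}\big)T_2^{11}. \tag{11}$$

If all four masses equal 1, then $T^{11}=D$, $T^{12}=T^{21}=D^2/2$ and $T^{13}=D^3/3$, with $D=1/(1+s)$. This gives $K_1=0$ and $K_S=\frac19-\frac1{12}=\frac1{36}$.

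From now on we take $m_1=m_2=m$ and $M_1=M_2=M$. To integrate, set $m^2-M^2=1$, $b=M^2$, $\xi=s+b$ and $f=\ln(1+1/\xi)$. Then

$$T^{11}=f,\quad T^{12}=\frac1\xi-f,\quad T^{21}=f-\frac1{\xi+1},\quad T^{13}=\frac1{2\xi^2}-\frac1\xi+f .$$

The integrands of $K_S$ and $2K_1$ are, respectively,

$$\frac{d}{d\xi}\Big[\frac{\xi(\xi+1)(6b+1-\xi)}3f^2+(\xi+1)\Big(\frac{2\xi}3-2b+\frac{b^2}\xi\Big)f-\frac\xi3\Big]-\frac{(3b+1)^2}3f^2+b(4b+1)\frac f\xi ,$$

$$-\frac{d}{d\xi}\big[\xi(\xi+1)f^2\big]+(2b+1)f^2-\frac{bf}\xi-\frac{(b+1)f}{\xi+1}.$$

The two square brackets tend to $\frac23$ and 1 at infinity. With $t=\ln(m/M)$, the remaining integrals over $\xi>b$ are

$$\int f^2=2N,\qquad \int\frac f\xi=N+2(b+1)t^2,\qquad \int\frac f{\xi+1}=N+2bt^2,$$

where

$$\delta=\frac{m^2-M^2}{m^2+M^2},\qquad N=\int_0^\delta\frac{\operatorname{artanh}^2x}{x^2}\,dx=-\mathrm{Li}_2\Big(1-\frac{m^2}{M^2}\Big)-\frac{1+\delta}\delta\,t^2 .$$

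We now change to units in which $\bar M^2\equiv(m^2+M^2)/2=1$. The result, which continues analytically to $m<M$, is

$$K_1=\frac{N-\delta}{4\delta^2},\qquad K_S=K_0-K_1,\qquad K_0=\frac{\delta+(1-\delta^2)(t+t^2/\delta)-(3-2\delta^2)N}{12\,\delta^3}. \tag{12}$$

Therefore

$$K=-K_0+\tfrac43K_1=-\frac1{36}+\frac{2\delta}{27}+\frac{17\delta^2}{1350}+\frac{23\delta^3}{675}+0.0104\,\delta^4+0.0200\,\delta^5+\cdots . \tag{13}$$

### C. The one-loop integral

Introducing a Feynman parameter in Eq. (9), with $\bar z=1-z$, gives

$$I=\int_0^1\!dz\,z\bar z\Big(\bar z+\frac13\Big)\frac{zm^2-\bar zM^2}{(zm^2+\bar zM^2)^3}=-\frac1{60}+\frac\delta{18}+\frac{\delta^2}{140}+\frac{\delta^3}{21}+\frac{\delta^4}{84}+\frac{5\delta^5}{126}+\cdots . \tag{14}$$

This provides a check on Eqs. (7) and (8). For a fermion of charge $a$, the known one-loop integrand of Ref. [3] is $-z(\bar z+a)/(zm^2+\bar zM^2)$. Our two mass insertions act on it as $-\partial_{M^2}\partial_{m^2}\,m^2$, which reproduces Eq. (14) at $a=\frac13$.

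## IV. $h\to\tau+\bar\mu$ via leptoquarks

Without the photon, the one-loop diagram gives a mass term $m_{\mu\tau}=\mathcal N(v/\sqrt2)^3J$, where

$$J=\langle k\cdot l\rangle_0=\int_0^\infty\frac{u^2\,du}{(u+m^2)^2(u+M^2)^2}=\frac{\delta-(1-\delta^2)t}{2\delta^3}=\frac13+\frac{\delta^2}{15}+\frac{\delta^4}{35}+\cdots . \tag{15}$$

The last two forms are in units $\bar M=1$. Since $m_h\ll M$, the Higgs vertex is $dm_{\mu\tau}/dv$. Diagonalizing the lepton masses subtracts $m_{\mu\tau}/v$ from it, leaving

$$Y=\frac{\mathcal Nv^2}{\sqrt2\,\bar M^2}\,J . \tag{16}$$

The widths, with both charge assignments summed in the first, are

$$\Gamma(h\to\tau^\mp\mu^\pm)=\frac{m_h}{8\pi}|Y|^2,\qquad \Gamma(\tau\to\mu\gamma)=\frac{m_\tau^3}{4\pi}|c|^2 .$$

All the new couplings cancel between Eqs. (9) and (16). Our main result is

$$\rho\equiv\frac{c\,v}{e\,Y}=\frac3{32\pi^2}\frac KJ+\frac{v^2}{4\bar M^2}\frac IJ,\qquad \frac{\mathrm{Br}(\tau\to\mu\gamma)}{\mathrm{Br}(h\to\tau^\mp\mu^\pm)}=\frac{8\pi\alpha\,m_\tau^3\Gamma_h}{m_hv^2\,\Gamma_\tau}\,\rho^2\simeq246\,\rho^2 . \tag{17}$$

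We used $\Gamma_h=4.1$ MeV and $\Gamma_\tau=2.27\times10^{-12}$ GeV. For a common mass $m=M$,

$$\rho=-\frac1{128\pi^2}-\frac{v^2}{80M^2}. \tag{18}$$

## V. Physics possibilities

By Eqs. (1) and (17), the LHC limit can be reached if $|\rho|<3.4\times10^{-4}$. The table evaluates the formulas above at $M=2$ TeV. The last column is the product $G=|g_Lg_Ry\lambda|$ needed for the listed branching fraction.

| $m/M$ | $10^4\rho$, two-loop term | $10^4\rho$, one-loop term | largest allowed Br$(h\to\tau^\mp\mu^\pm)$ | $G$ |
|---|---|---|---|---|
| 1.00 | $-7.92$ | $-1.89$ | $1.8\times10^{-4}$ | 5.6 |
| 1.25 | $-2.97$ | $-0.31$ | LHC limit | 21 |
| 1.30 | $-2.05$ | $-0.09$ | LHC limit | 22 |
| 1.40 | $-0.30$ | $+0.30$ | LHC limit | 24 |
| 1.55 | $+2.17$ | $+0.76$ | LHC limit | 27 |
| 2.00 | $+8.52$ | $+1.52$ | $1.7\times10^{-4}$ | 13 |

Throughout $1\le m/M\le2$, the allowed rate exceeds the projected CEPC and FCC-ee sensitivity of $1.4\times10^{-4}$ [12]. Reaching the LHC limit takes only a further factor of three in the amplitude. The sign change of $K$ supplies this factor over the range $1.25\le m/M\le1.55$.

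As an example, take

$$M=2\ \text{TeV},\quad m=2.6\ \text{TeV},\quad g_L=g_R=2.1,\quad y=2,\quad \lambda=2.4 .$$

Then $|Y|=1.08\times10^{-3}$, and

$$\mathrm{Br}(h\to\tau^\mp\mu^\pm)=0.14\%,\qquad \mathrm{Br}(\tau\to\mu\gamma)=1.6\times10^{-8}. \tag{19}$$

The four couplings can be varied independently without changing $\rho$.

**Comparison with earlier models.** For degenerate $S_1$ and $S_3$ with top-quark loops, Eqs. (4)–(7) of the first paper in Ref. [9] translate into

$$|Y|=\frac{3m_tv\,G_3}{16\pi^2M^2},\qquad |\rho|=\frac{v^2}{24M^2}\Big|11+4\ln\frac{m_t^2}{M^2}\Big| .$$

Here $G_3$ is the product of the two LQ Yukawa couplings and the quartic coupling. With $m_t=163$ GeV, the allowed Higgs branching fraction is $5\times10^{-6}$ at $M=2$ TeV. If each coupling is at most 2.4, it peaks at about $1\times10^{-4}$ near 6 TeV. Equation (19) is more than ten times larger.

The tree-level model with a vectorlike lepton doublet and singlet has $|\rho|\simeq1/64\pi^2$ [13]. This is larger in magnitude than Eq. (18) at 2 TeV.

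**Other contributions to the dipole.** The coupling $Y$ itself induces $\tau\to\mu\gamma$ through light Higgs loops. Equations (13) and (14) of Ref. [4] give $|\Delta\rho|\simeq2.4\times10^{-5}$, which is 7% of the allowed value.

If $L_\mu$ in Eq. (2) contains a small $\tau$ component $\theta$, there is also a one-loop dipole proportional to $m_\tau$. At $m=M$ the general formulas of Ref. [11] give

$$|\Delta\rho|=\frac{3\sqrt2}{32}\frac{m_\tau}{v}\Big|\frac{\theta\, g_L}{g_Ry\lambda}\Big| .$$

This is $2\times10^{-4}\,|\theta|$ for the couplings above.

A nonzero $\bar y$ replaces $\not l\not k$ by $-m_1m_2$. The steps of Sec. III then give, apart from that factor,

$$X_S\to M_1^2D_1^2+M_2^2D_2^2-(k\cdot l)D_1D_2,\qquad X_i\to-E_i .$$

At equal masses, $J\to\frac16$ and $K\to-\frac{19}{72}$. The selection rule still holds, but the table requires $|\bar y/y|$ to be at most a few percent. The symmetry given in Sec. II keeps this choice stable.

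**Precision and collider constraints.** The $Z$ couplings of $\mu_L$ and $\tau_R$ shift because $\Psi$ and $B$ differ by half a unit of isospin. Inserting a zero-momentum $Z$ between two $y$ vertices on the quark line gives

$$|\delta g^Z_{L,R}|=\frac{3|g_{L,R}\,y|^2v^2}{128\pi^2}\int_0^\infty\!du\,u^2DE^3(1+uE)\le\frac{7|g_{L,R}\,y|^2v^2}{512\pi^2M^2}\qquad(m\ge M).$$

In our example this is below $4\times10^{-4}$. The LEP errors on these two couplings are about $11\times10^{-4}$ and $6\times10^{-4}$ [14].

The vectorlike quarks contribute $\alpha T=13|y|^4v^2/(640\pi^2m^2)$ [15]. The LQ bubble generates $|\lambda|^2|D(H^iH^j)|^2/(32\pi^2M^2)$, which contributes $\alpha T=-|\lambda|^2v^2/(32\pi^2M^2)$. Each gives $|T|\simeq0.04$.

Adding $|\lambda|\,|H|^2(|\phi|^2+|\Sigma|^2)$ to the potential makes the Higgs–LQ quartic terms non-negative. It changes the $hgg$ coupling by $|\lambda|v^2/2M^2\simeq2\%$. The LQ mass lies above the 1.8 TeV pair production limit for decays into $b\mu$ [16].

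**Limitations.** We have not calculated the next order in the couplings or the running below $M$. For couplings near 2 we estimate corrections of some tens of percent to the separate terms in $K$. Such corrections would move the window in $m/M$, but would leave the selection rule intact.

The two-loop diagram without a photon also renormalizes the $\bar L_\mu H\tau_R$ Yukawa coupling by $9G\ln(\Lambda^2/M^2)/(16\pi^2)^2$, where $\Lambda$ is the cutoff. In our example, with $\Lambda=10M$, this is about $3.5\,y_\tau$. Near the LHC limit, the lepton mass matrix therefore needs a cancellation of order one part in ten. In the model of Ref. [3], the corresponding correction already occurs at one loop.

## VI. Concluding remarks

A loop-induced $h\to\tau^\mp\mu^\pm$ need not come with a dipole at the same loop order and dimension. The model of Eq. (2) is a counterexample to the general expectation of Ref. [4]. It reaches the LHC limit with a factor of three suppression in a loop function, in place of the one-in-$10^3$ cancellation between couplings in Ref. [3]. The cost is two vectorlike quarks and fairly large couplings.

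The two-loop result also applies to the $S_1$–$S_3$ model of Ref. [9]. There, neutral and charged Higgs exchange have weights 1 and 2, so the averaged fermion charges are $-\frac23$ and 0. For degenerate LQs this gives $K=-K_0+\frac13K_1$. As $m/M\to0$, Eq. (12) gives $K_1=3K_0=(1-\pi^2/6)/4$. The two-loop dimension-six photon dipole of that model therefore vanishes for equal LQ masses.

Our model can be tested in several ways. Away from the zero of $\rho$, Eq. (17) ties a Higgs signal to a $\tau\to\mu\gamma$ rate within reach of Belle II. The muon in that decay is left-handed. A signal near the LHC limit also implies shifts of order $10^{-4}$ in the $Z\mu_L\mu_L$ and $Z\tau_R\tau_R$ couplings, and colored scalars of charge $4/3$ with masses of a few TeV at most.

## References

[1] CMS Collaboration, Phys. Rev. D **104**, 032013 (2021), arXiv:2105.03007.

[2] Belle Collaboration, JHEP **10** (2021) 019, arXiv:2103.12994. For the present status see P. S. B. Dev, arXiv:2610.17134.

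[3] K. Cheung, W.-Y. Keung and P.-Y. Tseng, Phys. Rev. D **93**, 015010 (2016), arXiv:1508.01897.

[4] I. Doršner, S. Fajfer, A. Greljo, J. F. Kamenik, N. Košnik and I. Nišandžić, JHEP **06** (2015) 108, arXiv:1502.07784.

[5] S. Baek and K. Nishiwaki, Phys. Rev. D **93**, 015002 (2016), arXiv:1509.07410.

[6] L. de Lima, C. S. Machado, R. D. Matheus and L. A. F. do Prado, arXiv:1501.06923.

[7] S. Baek and Z. Kang, arXiv:1510.00100.

[8] I. Doršner, S. Fajfer and O. Sumensari, JHEP **06** (2020) 089, arXiv:1910.03877.

[9] A. Crivellin, D. Müller and F. Saturnino, arXiv:2008.02643; A. Crivellin, C. Greub, D. Müller and F. Saturnino, arXiv:2010.06593.

[10] J. Herrero-García, N. Rius and A. Santamaria, arXiv:1605.06091.

[11] L. Lavoura, Eur. Phys. J. C **29**, 191 (2003), hep-ph/0302221.

[12] Q. Qin, Q. Li, C.-D. Lü, F.-S. Yu and S.-H. Zhou, arXiv:1711.07243.

[13] K. Möhling, arXiv:2610.10841, Eq. (2.7), and references therein.

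[14] S. Schael *et al.*, Phys. Rept. **427**, 257 (2006), hep-ex/0509008.

[15] S. P. Martin, Phys. Rev. D **81**, 035004 (2010), arXiv:0910.2732.

[16] CMS Collaboration, arXiv:2402.08668.
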